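\documentclass[a4paper,11pt]{article}
\usepackage[margin=27mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathsf K}
\newcommand{\m}{\mathsf m}
\newcommand{\s}{\mathsf s}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Determinantal point processes with non-Hermitian kernels:\\
bounded influence and the threshold for tail triviality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

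\begin{abstract}
We prove that a determinantal point process, on a discrete or continuous
space, has a trivial tail whenever its kernel satisfies $\|2\K-1\|\le1$. No
symmetry is required, and the constant $1$ cannot be increased. For Hermitian
kernels this is the theorem of Osada and Osada. The result follows from a general zero--one
law: every weak limit of finite systems with uniformly bounded total influence
is tail trivial. This law also applies to limits of orthogonal ensembles, such
as the Airy$_1$ and Bessel$_1$ processes. For Bernoulli sequences we show that
$\ell^p$-bounded influences force a trivial tail when $p<2$, but not when
$p=2$. Finally, we construct a negatively associated Bernoulli sequence with a
non-trivial tail, answering a question of Alishahi, Barzegar and Zamani.
\end{abstract}

\section{Introduction}\label{s:1}

Fix a locally compact, second countable Hausdorff space $S$ and a Radon measure
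$\m$ on it. A point process $\mu$ on $S$ is called $(\K,\m)$-determinantal if
its correlation functions with respect to $\m$ are
\begin{equation}\label{:det}
\rho^k(x_1,\dots,x_k)=\det[\K(x_i,x_j)]_{i,j=1}^k ,
\end{equation}
where $\K:S\times S\to\mathbb C$ is measurable. It is \emph{tail trivial} if
every event of the tail $\sigma$-field \eqref{:tail} has probability $0$ or $1$.

We do not suppose that $\K$ is Hermitian. Writing $\K$ also for the integral
operator, and $\re\K=(\K+\K^*)/2$, we impose two conditions.

\smallskip\noindent
(A1) $\K$ is square integrable on compact subsets of $S\times S$ and defines a
bounded operator on $L^2(S,\m)$ with $\|2\K-1\|\le1$.

\smallskip\noindent
(A2) $\tr(\one_A\re\K\,\one_A)\le\int_A\K(x,x)\,\m(dx)<\infty$ for every
relatively compact Borel set $A$.

\smallskip\noindent
The norm bound in (A1) is equivalent to
\begin{equation}\label{:acc}
\|\K v\|^2\le\re\langle\K v,v\rangle\qquad\text{for all }v ,
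\end{equation}
so $\re\K\ge0$ and the trace in (A2) is well defined. For Hermitian $\K$ it
says precisely that $\mathrm{Spec}(\K)\subset[0,1]$. Condition (A2) ties the
diagonal of the kernel to the operator. It holds with equality for a locally
trace class operator under the usual convention for $\K(x,x)$.

For Hermitian kernels on discrete spaces, tail triviality is due to Shirai and
Takahashi \cite{ST} when $\mathrm{Spec}(\K)\subset(0,1)$ and to Lyons
\cite{L03} in general. Osada and Osada \cite{OO} and, independently, Bufetov,
Qiu and Shamov \cite{BQS} extended it to continuous spaces, and Lyons
\cite{L18} then found a short proof. Two later results go beyond this class.
Alishahi, Barzegar and Zamani \cite{ABZ} treated negatively associated
Bernoulli sequences with summable covariances, which include the strongly
Rayleigh ones. Assiotis and Suzuki \cite{AS} treated Sine$_\beta$ for all
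$\beta>0$. Neither result covers non-Hermitian kernels, whose points may
attract each other because $\K(x,y)\K(y,x)$ can be negative.

Our first two theorems determine how far the symmetry assumption can be relaxed
in terms of the norm in (A1).

\begin{theorem}\label{t:11}
Under {\rm(A1)} and {\rm(A2)}, every $(\K,\m)$-determinantal point process is
tail trivial.
\end{theorem}

\begin{theorem}\label{t:12}
Let $S=\R$ with Lebesgue measure. For each of the following properties there is
a determinantal point process with a non-trivial tail whose kernel is bounded,
defines a bounded operator of locally finite rank, satisfies {\rm(A2)}, and has
that property:

{\rm(1)} $\|2\K-1\|=r$, where $r>1$ is arbitrary;

{\rm(2)} $\K^2=\K$, so that $\mathrm{Spec}(\K)\subset\{0,1\}$.
\end{theorem}

Thus the constant in (A1) is optimal, and the Hermitian assumption of \cite{OO}
cannot simply be deleted.

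Theorem \ref{t:11} is a special case of a zero--one law for limits of finite
systems with bounded total influence (Theorem \ref{t:21}). We also test the
two natural weakenings of the known sufficient conditions, and both fail.
Spectral independence does not imply tail triviality (Theorem \ref{t:23}).
Neither does negative association (Theorem \ref{t:24}), which settles the
question raised in the introduction of \cite{ABZ}.

Here is the idea of the proof. As in \cite{OO}, we approximate $\mu$ by
discrete systems. Tail triviality is not preserved by weak limits, so we look
for an inequality that is. Let $f$ be a local function whose covariances with
the sites are summable, uniformly under all conditionings. Reveal the sites one
by one, always choosing the site with the \emph{least} influence on $f$. When
about $k$ sites are still undetermined, that influence is $O(1/k)$. Since
$\sum k^{-2}<\infty$, we learn almost nothing about $f$ until only boundedly
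many undetermined sites remain. A tail event, however, can be read off in each
of $n$ disjoint regions, and for large $n$ the remaining sites spoil only a
small fraction of these readings. So the event is already known at that time,
and it must be uncorrelated with $f$.

Several ingredients come from earlier work. Influence bounds under all
conditionings were introduced in the study of mixing times \cite{ALO,KKS},
where martingales of successive conditionings are a standard tool \cite{CE}.
Their derivation from zero-free regions is due to \cite{AASV}; see also
\cite{CLV}. For finite real matrices, the condition $\|2\K-1\|\le1$ appears in
Poinas \cite{Po} as a criterion for existence. For measures proportional to
the principal minors of a real skew-symmetric matrix, Anari \cite{An} couples
the two conditionings on a site so that they differ at just one further site.
Such couplings give another route to tail triviality in that discrete setting,
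and he conjectures that they exist for all Hurwitz stable measures on a parity
class. Our argument needs no coupling and leaves that conjecture open.

Section \ref{s:2} contains the definitions and Theorems
\ref{t:21}--\ref{t:24}. The zero--one law is proved in Section \ref{s:3} and
applied to determinantal processes in Section \ref{s:4}. Sections \ref{s:5} and
\ref{s:6} establish the sharpness results. Section \ref{s:7} gives examples.

\section{Set up and main results}\label{s:2}

Let $\mathrm{Conf}(S)$ be the Polish space of integer-valued Radon measures
$\s$ on $S$, with the vague topology. A point process is a Borel probability
measure on it. Let $\mathcal F_A$ be the $\sigma$-field generated by the
restriction of $\s$ to $A$, and put
\begin{equation}\label{:tail}
\mathrm{Tail}(S)=\bigcap_{A\text{ compact}}\mathcal F_{S\setminus A}.
\end{equation}
For a Bernoulli sequence, viewed as a point process on $\mathbb N$, this is the
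usual tail $\sigma$-field.

Let $X=(X_i)_{i\in V}$ be a countable family of $\{0,1\}$-valued random
variables. A \emph{pinning} $\tau$ is an event of positive probability that
prescribes the values of finitely many coordinates, possibly none. A subscript
$\tau$ denotes conditioning on it. We say that $X$ is \emph{$C$-bounded} if
\begin{equation}\label{:bdd}
\sum_{j\in V}|\Cov_\tau(X_i,X_j)|\le C\,\E_\tau X_i
\qquad\text{for all $i\in V$ and all pinnings $\tau$}.
\end{equation}
A \emph{finite system} on $S$ is the law of $\sum_{i\in V}X_i\delta_{s_i}$,
where $V$ is finite and the points $s_i\in S$ are deterministic and not
necessarily distinct. Let $\mathcal P_C(S)$ be the weak closure of the set of
finite systems with $X$ being $C$-bounded.

\begin{theorem}\label{t:21}
For every $C<\infty$, every $\mu\in\mathcal P_C(S)$ is tail trivial.
\end{theorem}

For $0<\alpha\le1$, call a polynomial \emph{$\alpha$-stable} if it does not
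vanish when all its variables lie in the sector
$\Sigma_\alpha=\{w\ne0:|\arg w|<\alpha\pi/2\}$. The case $\alpha=1$ is known as
Hurwitz stability. A finite family $X$, or its finite system, is called
$\alpha$-stable if the polynomial $\E\prod_iw_i^{X_i}$ is. Such a family is
$(2/\alpha)$-bounded (Lemma \ref{l:41}), so all weak limits of $\alpha$-stable
systems are tail trivial.

\begin{theorem}\label{t:22}
Under {\rm(A1)} and {\rm(A2)}, every $(\K,\m)$-determinantal point process is a
weak limit of $1$-stable finite systems.
\end{theorem}

On a discrete space the $\ell^1$ norm in \eqref{:bdd} can be weakened. For a
bounded function $f$ of $X$ and $p\ge1$, set
\[
I_p(f)=\sup_\tau\Big(\sum_j\frac{|\Cov_\tau(f,X_j)|^p}{\Var_\tau(X_j)^{p-1}}\Big)^{1/p},
\]
where terms with $\Var_\tau(X_j)=0$ are omitted.

\begin{theorem}\label{t:23}
{\rm(1)} Let $1\le p<2$. A Bernoulli sequence with $I_p(X_i)<\infty$ for every
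$i$ is tail trivial.

{\rm(2)} There is a Bernoulli sequence with a non-trivial tail and
$\sup_iI_2(X_i)<\infty$. Under all pinnings, its unpinned coordinates have
means in $[1/4,3/4]$ and its covariance matrices are uniformly bounded on
$\ell^2$.
\end{theorem}

A family of random variables is \emph{negatively associated} (NA) if
$\Cov(F,G)\le0$ whenever $F$ and $G$ are bounded increasing functions of
disjoint finite subfamilies \cite{JP}.

\begin{theorem}\label{t:24}
There is a negatively associated Bernoulli sequence with a non-trivial tail.
\end{theorem}

\section{Proof of Theorem \ref{t:21}}\label{s:3}

The following lemma is the core of the paper.

\begin{lemma}\label{l:31}
Let $V$ be finite, $1\le p<2$, and $f,g:\{0,1\}^V\to[0,1]$. Suppose that
$I_p(f)\le\varepsilon$ and that changing one coordinate changes $g$ by at most
$1/n$. Then, for every $v>0$,
\begin{equation}\label{:key}
|\Cov(f,g)|\le\frac{\varepsilon\,v^{1/2-1/p}}{\sqrt{2(2-p)}}+\frac{2v}n .
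\end{equation}
\end{lemma}

\begin{proof}
We reveal coordinates adaptively. Let $\tau$ be the current pinning, and put
$v_j=\Var_\tau(X_j)$ and $W=\sum_jv_j$. We stop as soon as $W\le v$.

Suppose that $W>v$. For $v_j>0$ put $b_j=\Cov_\tau(f,X_j)/v_j$. Since
$\sum_jv_j|b_j|^p\le\varepsilon^p$, there is a $j$ with $v_j>0$ and
$|b_j|\le\varepsilon W^{-1/p}$. Reveal this coordinate. The conditional
expectation of $f$ changes by $b_j(X_j-\E_\tau X_j)$, and this increment has
second moment
\[
b_j^2v_j\le U'(W)\,v_j,\qquad\text{where}\quad
U(w)=\varepsilon^2\int_0^w\max(u,v)^{-2/p}\,du .
\]
Conditioning does not increase expected variances, and it removes the variance
of $X_j$. Hence the new value $W'$ satisfies $\E_\tau W'\le W-v_j$. As $U$ is
increasing and concave,
\[
\E_\tau U(W')\le U(W-v_j)\le U(W)-U'(W)v_j\le U(W)-b_j^2v_j .
\]
The procedure stops after at most $|V|$ steps. Let $\mathcal G$ be the
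information revealed by then. Summing over the steps and using the
orthogonality of martingale increments, we get
\[
\Var\big(\E[f|\mathcal G]\big)\le U(\infty)=\frac{2\varepsilon^2v^{1-2/p}}{2-p}.
\]
Since $\Var(\E[g|\mathcal G])\le1/4$, the covariance of $\E[f|\mathcal G]$ and
$\E[g|\mathcal G]$ is bounded in modulus by the first term of \eqref{:key}.

Now let $\tau$ be a terminal pinning and $x_j$ a most likely value of $X_j$
under it. Then $\PP_\tau(X_j\ne x_j)\le2v_j$, and so
\[
|\Cov_\tau(f,g)|\le\E_\tau|g(X)-g(x)|\le2W/n\le2v/n .
\]
The law of total covariance gives \eqref{:key}.
\end{proof}

Next we pass from single sites to local functions. Let $f$ take values in
$[0,1]$ and depend only on $X_1,\dots,X_r$, and write
$X_{<i}=(X_1,\dots,X_{i-1})$. Under any pinning $\tau$ we have the martingale
decomposition
\[
f-\E_\tau f=\sum_{i\le r}d_i\,\big(X_i-\E_\tau[X_i|X_{<i}]\big),
\]
where $d_i$ is a function of $X_{<i}$ with $|d_i|\le1$. Therefore, for every
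finite linear combination $\ell=\sum_ja_jX_j$,
\begin{equation}\label{:chain}
\Cov_\tau(f,\ell)=\sum_{i\le r}\E_\tau\big[d_i\Cov_\tau(X_i,\ell\,|X_{<i})\big].
\end{equation}

\begin{lemma}\label{l:32}
If $X$ is $C$-bounded and $f$ vanishes when $X_1+\dots+X_r>k$, then
$I_1(f)\le C(k+1)$.
\end{lemma}

\begin{proof}
We may take $d_i=0$ when $X_1+\dots+X_{i-1}>k$. If all $|a_j|\le1$, then
\eqref{:chain} and \eqref{:bdd} give
\[
|\Cov_\tau(f,\ell)|\le C\,\E_\tau\sum_{i\le r}X_i\one\{X_1+\dots+X_{i-1}\le k\}\le C(k+1).
\]
Choose $a_j$ to be the sign of $\Cov_\tau(f,X_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:21}]
By a \emph{cylinder function} we mean
$\psi(\int\varphi_1d\s,\dots,\int\varphi_rd\s)$, where $\varphi_i\in C_c(S)$ and
$\psi$ is continuous with values in $[0,1]$. Its support is the union of the
supports of the $\varphi_i$. For open $O$, the indicator of any event in
$\mathcal F_O$ is an $L^1(\mu)$-limit of cylinder functions supported in $O$.

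Let $T\in\mathrm{Tail}(S)$ and let $h$ be a cylinder function. Choose a compact
set $A$ containing the support of $h$ such that $\s(\partial A)=0$ almost
surely. (Take $\varphi\in C_c(S)$ equal to $1$ on that support. By Fubini's
theorem, $A=\{\varphi\ge t\}$ works for almost every $t\in(0,1)$.) Then
$f=h\,\one\{\s(A)\le k\}$ is continuous $\mu$-almost everywhere.

Fix $n$ and $\delta>0$. Since $T$ is measurable outside every compact set, we
can choose successively cylinder functions $g_1,\dots,g_n$ with disjoint
supports such that $\E^\mu|g_l-\one_T|\le\delta$. Put $g=n^{-1}\sum_lg_l$.
Adding or deleting one point changes $g$ by at most $1/n$.

Apply Lemmas \ref{l:31} and \ref{l:32} to a $C$-bounded finite system, with
$p=1$, $\varepsilon=C(k+1)$ and $v=(\varepsilon n)^{2/3}$. We obtain
\[
|\Cov(f,g)|\le3\,\varepsilon^{2/3}n^{-1/3}.
\]
This bound does not depend on the system, so it holds for the weak limit $\mu$.
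Hence $|\Cov^\mu(f,\one_T)|\le3\varepsilon^{2/3}n^{-1/3}+\delta$. Letting
$\delta\to0$, $n\to\infty$ and then $k\to\infty$, we find
$\Cov^\mu(h,\one_T)=0$. Finally let $h\to\one_T$ in $L^1(\mu)$ to get
$\mu(T)=\mu(T)^2$.
\end{proof}

\section{Proof of Theorems \ref{t:22} and \ref{t:11}}\label{s:4}

We use Hurwitz's theorem repeatedly: a locally uniform limit of zero-free
holomorphic functions on a domain is zero-free or identically zero. The first
lemma is essentially from \cite{AASV}, and we include its short proof.

\begin{lemma}\label{l:41}
An $\alpha$-stable family is $(2/\alpha)$-bounded.
\end{lemma}

\begin{proof}
Write the generating polynomial as $G=G_0+w_iG_1$, with $G_0,G_1$ independent
of $w_i$. Letting $w_i\to0$ in $G$ and $w_i\to\infty$ in $G/w_i$ shows that
each of $G_0,G_1$ is $\alpha$-stable or zero. So pinnings preserve
$\alpha$-stability, and it suffices to treat the empty pinning with
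$0<\E X_i<1$.

When the other variables lie in $\Sigma_\alpha$, the ratio $G_1/G_0$ avoids
$\{0\}\cup(-\Sigma_\alpha)$. Given signs $a_j$, the function
$\Phi(t)=\log(G_1/G_0)\big((e^{a_jt})_{j\ne i}\big)$ therefore maps the strip
$|\im t|<\alpha\pi/2$ into the strip $|\im\Phi|\le(2-\alpha)\pi/2$, and
$\Phi(0)$ is real. By the Schwarz lemma, $|\Phi'(0)|\le(2-\alpha)/\alpha$. On
the other hand, $\Phi'(0)=\sum_{j\ne i}a_j\Cov(X_i,X_j)/\Var(X_i)$. Optimizing
the signs and adding the term $j=i$, we get
$\sum_j|\Cov(X_i,X_j)|\le(2/\alpha)\Var(X_i)\le(2/\alpha)\E X_i$.
\end{proof}

\begin{lemma}\label{l:42}
Assume {\rm(A1)} and {\rm(A2)}, and let $\mu$ be $(\K,\m)$-determinantal. Let
$A_1,\dots,A_r$ be disjoint relatively compact Borel sets. Then
$G(w)=\E^\mu\prod_jw_j^{\s(A_j)}$ is entire and is a locally uniform limit of
$1$-stable polynomials with complex coefficients.
\end{lemma}

\begin{proof}
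Let $T$ be the compression of $\K$ to $\bigoplus_jL^2(A_j,\m)$. It is a
Hilbert--Schmidt operator. Let $P_j$ be the projection onto the $j$th summand,
and put
\[
z_j=w_j-1,\qquad Z=\sum_jz_jP_j,\qquad\rho_j=\int_{A_j}\K(x,x)\,\m(dx).
\]
Expand $G$ in factorial moments, insert \eqref{:det}, and decompose
permutations into cycles. As formal power series in $z$,
\begin{equation}\label{:det2}
G=\exp\Big(\sum_jz_j\rho_j+\sum_{l\ge2}\frac{(-1)^{l-1}}l\tr(ZT)^l\Big)
=e^{\sum_jz_j\rho_j}\det{}_2(1+ZT).
\end{equation}
The regularized determinant $\det_2(1+ZT)$ is entire in $z$ and depends
continuously on $T$ in Hilbert--Schmidt norm, locally uniformly in $z$
\cite[Chapter 9]{Si}. Since factorial moments are non-negative, the expectation
defining $G$ converges absolutely and \eqref{:det2} holds for all $z$.

Choose finite-rank orthogonal projections $\Pi_n\uparrow1$ commuting with all
$P_j$, and put $T_n=\Pi_nT\Pi_n$. Then $T_n\to T$ in Hilbert--Schmidt norm, so,
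locally uniformly,
\[
G=\lim_{n\to\infty}e^{\sum_jc_{j,n}z_j}\det(1+ZT_n),\qquad
c_{j,n}=\rho_j-\tr(P_jT_n).
\]
By (A2) and $\re\K\ge0$ we have $\re c_{j,n}\ge0$. For $\re c\ge0$ the
polynomials $(1+cw/M)^M$ are $1$-stable and converge to $e^{cw}$. It thus
remains to show that $\det(1+ZT_n)$ is $1$-stable.

Suppose that all $\re w_j>0$ and $v+ZT_nv=0$. Then $v$ lies in the range of
$\Pi_n$. With $u=T_nv$ we have $v-u=-\sum_jw_jP_ju$, and \eqref{:acc} gives
\[
0\le\re\langle v-u,u\rangle=-\sum_j\re w_j\,\|P_ju\|^2 .
\]
Hence $u=0$, and so $v=0$.
\end{proof}

The \emph{multi-affine part} of a power series is obtained by deleting every
monomial that is divisible by the square of a variable. The next lemma is known
\cite{COSW}.

\begin{lemma}\label{l:43}
The multi-affine part of a $1$-stable polynomial is $1$-stable or zero.
\end{lemma}

\begin{proof}
It suffices to treat one variable $u$ at a time. Let $Q(u,u')$ be $1$-stable,
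and fix $\varepsilon>0$ and $u'$ with coordinates in $\Sigma_1$. The zeros
$\zeta_l$ of $Q(\cdot,u')$ have $\re\zeta_l\le0$. Hence
$b=(\partial_uQ/Q)(\varepsilon,u')=\sum_l(\varepsilon-\zeta_l)^{-1}$ has
$\re b\ge0$, and $1+ub\ne0$ for $u\in\Sigma_1$. Thus
$Q(\varepsilon,u')+u\,\partial_uQ(\varepsilon,u')$ is $1$-stable. Let
$\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:22}]
Partition a compact set into finitely many Borel sets $A_j$ and choose
$a_j\in A_j$. As the compact set exhausts $S$ and the mesh tends to zero,
$\sum_j\s(A_j)\delta_{a_j}\to\s$ vaguely for every $\s$. It is therefore enough
to approximate the law of $\sum_j\s(A_j)\delta_{a_j}$ for a fixed partition.

Place $n$ boxes at each $a_j$, and throw the $\s(A_j)$ points into them
independently and uniformly. The box counts have generating function
\[
G\Big(\frac{u_{1,1}+\dots+u_{1,n}}n,\dots,\frac{u_{r,1}+\dots+u_{r,n}}n\Big).
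\]
By Lemma \ref{l:42} this is a locally uniform limit of $1$-stable polynomials
in $u$. By Lemma \ref{l:43} and Hurwitz's theorem, its multi-affine part is
$1$-stable or zero. That part is the generating function restricted to the
event that no box receives two points, and the probability of this event tends
to $1$ as $n\to\infty$. Conditioning on it gives the required $1$-stable
finite systems.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:11}]
By Theorem \ref{t:22} and Lemma \ref{l:41}, $\mu\in\mathcal P_2(S)$. Apply
Theorem \ref{t:21}.
\end{proof}

\section{Proof of Theorems \ref{t:12} and \ref{t:23}}\label{s:5}

\subsection{Proof of Theorem \ref{t:12}}

Fix $r>1$. Choose odd integers $L_k\ge3$ such that the numbers
$a_k=r^{-(L_k-1)/2}$ satisfy $\sum_ka_k^2\le1$. Let $V$ be the union of the
blocks $B_k=\{(k,t):1\le t\le L_k\}$, $k\ge1$. Let $\xi$ be a fair random sign.
Given $\xi$, choose $\sigma\in\{\pm1\}^V$ independently on different blocks,
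and uniformly on $B_k$ subject to $\prod_{i\in B_k}\sigma_i=\xi$. Since $\xi$
can be read off in every block, $X=(1+\sigma)/2$ has a non-trivial tail. For
finite $D\subset V$,
\begin{equation}\label{:mom}
\E\prod_{i\in D}\sigma_i=
\begin{cases}
1&\text{if $D$ is a union of an even number of blocks},\\
0&\text{otherwise}.
\end{cases}
\end{equation}

Define a matrix $M$ on $V$ by
\[
M\big((k,t),(k,t+1)\big)=r\quad(t<L_k),\qquad
M\big((k,L_k),(l,1)\big)=\sgn(l-k)\,a_ka_l ,
\]
with all other entries zero. The two kinds of entries occupy disjoint sets of
rows and of columns. The first kind forms an operator of norm $r$, and the
second has Hilbert--Schmidt norm at most $1$. Hence $\|M\|=r$.

A permutation of $D$ contributes to the principal minor $\det M_D$ only if it
runs through whole blocks. So $\det M_D=0$ unless $D=\bigcup_{k\in I}B_k$. In
that case, because $L_k$ is odd and $r^{L_k-1}a_k^2=1$,
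\[
\det M_D=\det[\sgn(l-k)]_{k,l\in I}.
\]
This is $0$ for odd $|I|$. For even $|I|$ it is $1$, since the Pfaffian equals
$1$ by expansion along the first row. Thus $\det M_D$ agrees with \eqref{:mom}.
For $\K_0=(1+M)/2$ we obtain
\[
\det(\K_0)_D=2^{-|D|}\sum_{D'\subset D}\det M_{D'}=\E\prod_{i\in D}X_i .
\]
So $X$ is determinantal with kernel $\K_0$, and $\|2\K_0-1\|=r$.

For (2), consider the pair $(X,1-X)$ on two copies of $V$ and the operator
\[
\K_1=\begin{pmatrix}\K_0&\K_0\\1-\K_0&1-\K_0\end{pmatrix},\qquad\K_1^2=\K_1 .
\]
A principal minor of $\K_1$ containing both copies of a site has two equal
columns and vanishes. For disjoint $D_1,D_2\subset V$, multilinearity in the
rows shows that the minor on $D_1\sqcup D_2$ equals
$\E\prod_{D_1}X_i\prod_{D_2}(1-X_i)$. Hence $(X,1-X)$ is determinantal with
kernel $\K_1$.

Finally, identify the index set with $\mathbb Z$ and put one uniform point in
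$[i,i+1)$ for each occupied site $i$. The resulting process has kernel
$\K(x,y)=\K_e(\lfloor x\rfloor,\lfloor y\rfloor)$, where $e=0$ or $1$. This
operator is unitarily equivalent to $\K_e\oplus0$ and has all the stated
properties, and $\xi$ is still tail measurable. \qed

\subsection{Proof of Theorem \ref{t:23}}

(1) Let $q$ be conjugate to $p$. By duality, $I_p(f)$ is the least constant for
which
\[
\Big|\Cov_\tau\Big(f,\sum_ja_jX_j\Big)\Big|\le I_p(f)\Big(\sum_j\Var_\tau(X_j)|a_j|^q\Big)^{1/q}
\]
for all $\tau$ and all finitely supported $a$, with $\max_j|a_j|$ in place of
the last factor if $q=\infty$. Let $f$ be the indicator of an event depending
on $X_1,\dots,X_r$. Then \eqref{:chain}, Jensen's inequality and
$\E_\tau\Var_\tau(X_j|X_{<i})\le\Var_\tau(X_j)$ give
$I_p(f)\le\sum_{i\le r}I_p(X_i)<\infty$.

Approximate the indicator of a tail event $T$ by indicators $g_1,\dots,g_n$
depending on disjoint finite sets, and apply Lemma \ref{l:31} to their average.
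It follows that $|\Cov(f,\one_T)|$ is at most the right side of \eqref{:key}.
Let $n\to\infty$ and then $v\to\infty$. We find that $T$ is independent of all
cylinder events, so it is trivial.

\smallskip
(2) Take disjoint blocks $B_k$ of sizes $n_k$. For $\sigma\in\{\pm1\}^{B_k}$ put
\[
\phi_k(\sigma)=\frac1{2k}\sum_{r=1}^k\sin\Big(\lambda_r\sum_{j\in B_k}\sigma_j\Big),\qquad\lambda_r=4^{-r}.
\]
This is an odd function, and $|\phi_k|\le1/2$. Under the uniform measure its
second moment is
\[
q_k=\frac1{8k^2}\sum_{r,r'\le k}\big(\cos^{n_k}(\lambda_r-\lambda_{r'})-\cos^{n_k}(\lambda_r+\lambda_{r'})\big),
\]
which tends to $1/(8k)$ as $n_k\to\infty$. Choose $n_k$ so that
$q_k\ge1/(10k)$.

Given a fair sign $\xi$, let the blocks be independent, with densities
$1+\xi\phi_k$ relative to the uniform measure, and let $X=(1+\sigma)/2$. Given
$\xi$, the variables $\phi_k$ are independent, with means $\xi q_k$ and
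variances at most $3q_k/2$. Since $\sum q_k=\infty$, the ratio
$\sum_{k\le n}\phi_k/\sum_{k\le n}q_k$ tends to $\xi$ in $L^2$. Thus $\xi$ is
almost surely equal to a tail measurable variable.

Fix a pinning $\tau$. Given $\xi$ and $\tau$ the blocks are still independent.
On the free coordinates of each block, the density takes values whose ratios
are at most $3$. Hence free coordinates of $X$ have means in $[1/4,3/4]$, and
the covariance matrix of $\sigma$ given $\xi$ and $\tau$ has norm at most $3$.

Suppose that $B_k$ has $l\ge1$ free coordinates, and let $j$ be one of them.
Averaging $\sigma_j\phi_k$ uniformly over the free coordinates gives
\[
|\E_\tau[\sigma_j|\xi]|\le\frac1k\sum_{r\ge1}\sin\lambda_r\cos^{l-1}\lambda_r
\le\frac2k\sum_{r\ge1}\lambda_re^{-l\lambda_r^2/2}\le\frac{C}{k\sqrt l},
\]
with an absolute constant $C$, because $\lambda_r$ is geometric. Hence
$\sum_{j\text{ free}}\E_\tau[\sigma_j|\xi]^2\le C^2\sum_kk^{-2}$. By the law of
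total covariance, the covariance matrix of $\sigma$ under $\tau$ has norm at
most $3+C^2\sum_kk^{-2}$. Its rows are then bounded in $\ell^2$, and the
variances of the free $X_j$ are at least $3/16$. So $\sup_iI_2(X_i)<\infty$.
\qed

\section{Proof of Theorem \ref{t:24}}\label{s:6}

We add blocks of coordinates one at a time, in such a way that the parity of
each block is correlated with $X_1$.

Call a random vector in a finite product of finite chains \emph{strictly NA} if
every point has positive probability and $\Cov(F,G)<0$ for all non-constant
increasing functions $F,G$ of disjoint sets of coordinates. Write
$\osc F=\max F-\min F$. An increasing function $F$ is a constant plus a
non-negative combination of non-constant increasing indicators, with total
weight $\osc F$. There are finitely many such indicators, so a strictly NA
vector has a constant $c>0$ with
\begin{equation}\label{:strict}
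\Cov(F,G)\le-c\,\osc F\,\osc G
\end{equation}
for all increasing functions of disjoint sets of coordinates. We write
$\varpi$ for the least probability of a point.

\begin{lemma}\label{l:61}
Let $X\in\{0,1\}^A$ be strictly NA, with $1\in A$, and put $\sigma(x)=2x_1-1$.
There are $L$ and a random variable $Z\in\{0,\dots,L\}$ such that $(X,Z)$ is
strictly NA and
\[
\sigma(x)\big(\PP(Z\text{ odd}\mid X=x)-\tfrac12\big)\ge\tfrac1{10}\qquad\text{for all }x .
\]
\end{lemma}

\begin{proof}
Fix $0<\eta<\min(c/2,1/20)$. Choose a multiple $M$ of $8$ with
$\delta:=2/(\eta M)<\varpi^2$, and let $L=M-1$. For $0\le z\le M$ put
\[
e(z)=\frac\eta M\min(z,M-z),\qquad
r(z)=\frac1{2M}\one\{z\text{ odd},\ M/4<z<3M/4\},
\]
so that $0\le r\le\delta e$. Let $s(x)=\one\{x=(1,\dots,1)\}$, and define
\[
\PP(Z\ge z\mid X=x)=1-z/M-s(x)e(z)+\sigma(x)r(z).
\]
Each value $0,\dots,L$ has conditional probability at least $(1/2-\eta)/M$. The
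conditional probability that $Z$ is odd is within $\eta/2$ of
$1/2+\sigma(x)/8$, which gives the stated inequality.

Let $F(x,z)$ be increasing and let $G(x)$ be a non-constant increasing
indicator, depending on disjoint sets of coordinates. Put
$\nabla F(x,z)=F(x,z)-F(x,z-1)\ge0$ and
\[
f_0(x)=\frac1M\sum_{z=0}^LF(x,z),\quad
J(x)=\sum_{z=1}^L\nabla F(x,z)e(z),\quad
J'(x)=\sum_{z=1}^L\nabla F(x,z)r(z).
\]
Then $\E[F|X]=f_0-sJ+\sigma J'$ and $0\le J'\le\delta J$. Summation by parts,
together with $F(x,z)\ge F(0,z)$, gives
\[
|J(x)-J(0)|=\Big|\sum_{z=0}^L\big(F(x,z)-F(0,z)\big)\big(e(z)-e(z+1)\big)\Big|\le\eta\osc f_0 .
\]
Hence $\E[F|X]$ differs from $f_0-J(0)s$ by at most
$2\eta\osc f_0+\delta J(0)$. Moreover $\Cov(s,G)=\E s\,(1-\E G)\ge\varpi^2$. By
\eqref{:strict},
\[
\Cov(F,G)\le-(c-2\eta)\osc f_0-(\varpi^2-\delta)J(0).
\]
The right side is negative unless $F$ is constant.
\end{proof}

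The next step replaces $Z$ by Bernoulli variables.

\begin{lemma}\label{l:62}
Let $(X,Z)\in\{0,1\}^A\times\{0,\dots,L\}$ be strictly NA, with $L\ge1$. Throw
$m+Z$ balls independently and uniformly into $m^3$ boxes, and let $Y_j$
indicate that box $j$ is occupied. For all large $m$, the vector $(X,Y)$ is NA.
\end{lemma}

\begin{proof}
Below, $C$ denotes constants that depend only on the law of $(X,Z)$, and $m$ is
large in terms of that law.

\smallskip\noindent\emph{Reduction to thresholds.}
Split $A=A_1\sqcup A_2$, and split the boxes into two groups. Let $H$ and $H'$
be the numbers of balls in the two groups. By symmetry, assume that the first
group contains a fraction $\theta\le1/2$ of the boxes. Given $(X,H,H')$, the
contents of the groups are independent, and they increase stochastically with
$H$ and $H'$ respectively. It therefore suffices to show that $\Cov(F,G)\le0$
for
\[
F=\one\{H\ge a(X_{A_1})\},\qquad G=\one\{H'\ge b(X_{A_2})\},
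\]
where $a$ and $b$ are decreasing and integer-valued. Let $f(x,z)$ and $g(x,z)$
be the conditional expectations of $F$ and $G$ given $(X,Z)=(x,z)$. Both are
increasing. If $\theta=0$, then $F$ is a function of $X_{A_1}$ and the claim
follows from \eqref{:strict}. So assume $m^{-3}\le\theta\le1/2$. We write
$\PP_N$ for probabilities when there are $N$ balls.

Given $(X,Z)$, the functions $F$ and $G$ are indicators of an upper and a lower
interval for $H$. Hence $\E[FG|X,Z]=(f+g-1)^+$, and
\begin{equation}\label{:gam}
\Cov(F,G)=\Cov(f,g)-\E\Gamma,\qquad\Gamma=\min\{fg,(1-f)(1-g)\}.
\end{equation}
Suppose, for a contradiction, that $\Cov(F,G)>0$.

\smallskip\noindent\emph{Preliminary estimates.}
Let $J_g=\max_x(g(x,L)-g(x,0))$, and define $J_f$ likewise. With $g_0=g(\cdot,0)$,
\eqref{:strict} gives
\[
0<\Cov(f,g)\le\osc f\,(J_g-c\osc g_0).
\]
Since $\osc g\le\osc g_0+J_g$, this inequality, its counterpart with $f$ and
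$g$ exchanged, and \eqref{:gam} yield
\begin{equation}\label{:prel}
0<\osc f\le CJ_f,\qquad0<\osc g\le CJ_g,\qquad\max\Gamma\le C\osc f\,\osc g .
\end{equation}

Choose $x^*$ and $z^*$ with
$\Delta:=f(x^*,z^*+1)-f(x^*,z^*)\ge J_f/L$. Put $N=m+z^*$, $a^*=a(x^*)$ and
$t=\min\{f(x^*,z^*),1-f(x^*,z^*)\}$. Then
$\Delta=\theta\,\PP_N(H=a^*-1)>0$, so $a^*\ge1$. If $a^*-1>3N/4$, Hoeffding's
inequality gives $\Delta\le e^{-N/8}$. Otherwise we use the telescoping
identity
\[
(N-a^*+1)\Delta=\E_N\big[(H-N\theta)\one\{H\ge a^*\}\big]
=-\E_N\big[(H-N\theta)\one\{H<a^*\}\big].
\]
Splitting according to whether $|H-N\theta|\le m^{-1/4}N$, we bound this by
$m^{-1/4}Nt+2Ne^{-2\sqrt m}$. In both cases \eqref{:prel} gives
\begin{equation}\label{:osc}
\osc f\le C\big(m^{-1/4}t+e^{-2\sqrt m}\big).
\end{equation}

\smallskip\noindent\emph{Case 1: $\osc f\le m^{-1/5}t$.}
Then $t>0$ and $\min(f,1-f)\ge t/2$ everywhere. By \eqref{:prel},
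\begin{equation}\label{:c1}
\tfrac t2\min(g,1-g)\le\Gamma\le Cm^{-1/5}tJ_g\qquad\text{everywhere}.
\end{equation}
For some $x'$ and $z$ we have $g(x',z+1)-g(x',z)\ge J_g/L$. By \eqref{:c1},
these two values cannot be near the same endpoint of $[0,1]$, so the increment
exceeds $2/3$. It equals $(1-\theta)\PP_{m+z}(H=k)$, where $k=m+z+1-b(x')$.

A binomial law with $\theta\le1/2$ can have an atom of mass greater than $2/3$
only at $0$. Indeed, its top atom has mass at most $1/2$, and its masses
satisfy $p_{k-1}p_{k+1}\ge p_k^2/4$ at interior points. Hence $k=0$ and
$g(x',z+1)=\PP_{m+z+1}(H=0)>2/3$.

Consider the point $(x,z+1)$, where $x$ agrees with $x^*$ on $A_1$ and with
$x'$ on $A_2$. Since $a^*\ge1$, we have $f\le1-g$ there. So
$\Gamma=fg\ge t/3$, which contradicts \eqref{:c1}.

\smallskip\noindent\emph{Case 2: $\osc f>m^{-1/5}t$.}
Now \eqref{:osc} gives $\osc f\le Ce^{-2\sqrt m}$. Let $(u,v)$ be $(f,1-g)$ or
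$(1-f,g)$, chosen so that $u(x^*,z^*)=t$. Write $u_+$ and $v_+$ for the maxima
of $u$ and $v$, and put $\gamma=e^{-\sqrt m}$ and $\kappa=m^{-3L}$. Then
\begin{equation}\label{:c2}
u_+\le2m^{1/5}\osc u\le\gamma,\qquad\Cov(F,G)=\E(u-v)^+-\E u\,\E(1-v).
\end{equation}
We claim the following.

(i) At some point $(x,L)$ we have both $u\ge\kappa u_+$ and $v\ge\kappa v_+$.

(ii) If $\min_zv(x,z)<\gamma$, then $\max_zv(x,z)\le\gamma/\kappa$.

\noindent
Adding a ball multiplies $1-g$ by at least $\theta\ge m^{-3}$, and $1-f$ by at
least $1-\theta\ge1/2$. Since $u$ and $v$ depend on disjoint parts of $x$, this
proves (i). It also proves (ii) when $v=1-g$.

When $v=g$, use $\PP_m(H=j+1)\le m\,\PP_m(H=j)$ to obtain, with $b=b(x)$,
\[
g(x,L)\le\PP_m(H\le m+L-b)\le(m+1)^L\,\PP_m\big(H\le(m-b)^+\big).
\]
The last probability is $g(x,0)<\gamma$ if $b\le m$. If $b>m$ it is
$\PP_m(H=0)\le u(x^*,0)\le\gamma$. This proves (ii).

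Let $\chi(x)=\one\{\min_zv(x,z)<\gamma\}$. It depends only on $x_{A_2}$ and is
monotone in the same direction as $u$. We have $(u-v)^+\le u\chi$, and
$1-v\ge\chi-\gamma/\kappa$ by (ii). If $\chi\equiv0$, then \eqref{:c2} gives
$\Cov(F,G)\le0$ at once. If $\chi$ is not constant, \eqref{:strict} and
\eqref{:c2} give
\[
\Cov(F,G)\le\Cov(u,\chi)+u_+\gamma/\kappa\le(-c+2m^{1/5}\gamma/\kappa)\osc u<0 .
\]
If $\chi\equiv1$, then $\max(u_+,v_+)\le\gamma/\kappa\le\varpi\kappa$, and (i)
gives
\[
\Cov(F,G)=\E u\,\E v-\E\min(u,v)\le u_+v_+-\varpi\kappa\min(u_+,v_+)\le0 .
\]
Each possibility is a contradiction.
\end{proof}

\begin{lemma}\label{l:63}
Every NA law on $\{0,1\}^V$, with $V$ finite, is a limit of strictly NA laws.
\end{lemma}

\begin{proof}
Let $X$ have the given law. Let $W$ be a uniformly chosen standard basis vector
of $\R^V$, and let $U_i$ be fair bits, all independent. The vector $W$ is NA,
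because increasing functions of disjoint coordinates that vanish at $0$ have
product zero at $W$. Hence $(X,W)$ is NA, as an independent union of NA
families \cite{JP}. Independently for each $i$, let $X_i'$ be $X_i$, $W_i$ or
$U_i$ with probabilities $1-2\varepsilon$, $\varepsilon$, $\varepsilon$. Then
$X'$ has full support, and its law tends to that of $X$ as $\varepsilon\to0$.

Let $F,G$ be non-constant increasing functions of disjoint coordinates of $X'$.
Condition on the choices and on $U$. The conditional means of $F$ and $G$ are
independent, and their conditional covariance is at most $0$. With positive
probability, $F$ and $G$ reduce to strictly increasing functions of single
coordinates $W_i$ and $W_j$, and then the conditional covariance is negative.
So $\Cov(F,G)<0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:24}]
Start with a single fair bit $X_1$, which is vacuously strictly NA. At stage
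$k$, apply Lemma \ref{l:61} and then Lemma \ref{l:62}. Take $m$ even and so
large that two balls share a box with probability at most $10^{-3}$. This adds
a finite block $B_k$ and leaves the law of the earlier coordinates unchanged.
Let $\psi_k$ be $1$ if $B_k$ contains an odd number of ones, and $-1$
otherwise. Then
\[
\E[(2X_1-1)\psi_k]\ge1/5-2\cdot10^{-3}.
\]
End the stage by using Lemma \ref{l:63} to make the law strictly NA, moving it
by at most $2^{-k}10^{-3}$ in total variation.

All finite-dimensional marginals converge, and the limiting sequence is NA. The
perturbations have total size at most $10^{-3}$, so in the limit
$\Cov(2X_1-1,\psi_k)\ge1/10$ for every $k$. If the tail were trivial, these
covariances would tend to $0$ by the reverse martingale theorem.
\end{proof}

\section{Examples}\label{s:7}

Besides the Hermitian examples of \cite{OO}, our results apply to the following
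processes.

\begin{example}[$J$-Hermitian kernels]
Let $S=S_1\sqcup S_2$, with corresponding projections $P_1,P_2$. Lytvynov
\cite{Ly} constructed determinantal processes from kernels for which
$\widehat\K=\K P_1+(1-\K)P_2$ is Hermitian, $0\le\widehat\K\le1$, and the blocks
$P_i\K P_i$ are locally trace class. Here
\[
2\widehat\K-1=(2\K-1)(P_1-P_2),\qquad\re\K=P_1\K P_1+P_2\K P_2 .
\]
So $\|2\K-1\|\le1$, (A2) holds, and \eqref{:acc} shows that $\K$ is locally
Hilbert--Schmidt. All these processes are therefore tail trivial. On a discrete
space this also follows from the Hermitian case by exchanging particles and
holes on $S_2$, an operation that is not available on a continuous space.
\end{example}

\begin{example}[Real non-symmetric kernels]
Let $S$ be countable and let $M$ be any real contraction on $\ell^2(S)$. Every
finite principal submatrix of $\K=(1+M)/2$ is a determinantal kernel \cite{Po},
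so $\K$ defines a point process. It is tail trivial by Theorem \ref{t:11}. If
$M$ is skew-symmetric, all its pair covariances are non-negative.
\end{example}

\begin{example}[Orthogonal ensembles]
Consider $N$ points of $\R$ with joint law proportional to
$\prod_{i<j}|x_i-x_j|\prod_i\nu(dx_i)$, where $\nu$ has finite moments. If
$\nu=\sum_i\nu_i\delta_{t_i}$ with $t_1<\dots<t_n$, the generating polynomial of
the occupied atoms is proportional to $\sum_I\Delta_I\prod_{i\in I}w_i$. Here
$\Delta_I\ge0$ are the maximal minors of the matrix
$(\nu_it_i^a)_{0\le a<N,\,i\le n}$. Purbhoo \cite{Pu} proved that, for any
full-rank real matrix with non-negative maximal minors, this polynomial does
not vanish when all $\im w_i>0$. Being homogeneous, it is $1$-stable.

Discretizing a general $\nu$, we conclude that \emph{every weak limit of
rescaled $\beta=1$ ensembles, with arbitrary weights, is tail trivial}. This
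includes the Airy$_1$ and Bessel$_1$ processes \cite{RRV,RR}, for which we have
not found the result in the literature. It also recovers the case $\beta=1$ of
\cite{AS}.
\end{example}

\begin{example}[The Airy$_4$ process]
The even-numbered eigenvalues of the Gaussian orthogonal ensemble of size
$2N+1$ form a Gaussian symplectic ensemble \cite{FR}. Hence, up to a dilation,
Airy$_4$ consists of the even-numbered points of Airy$_1$, counted from the
top. For every $R$, a tail event of Airy$_4$ is thus determined by the Airy$_1$
configuration outside $[-R,R]$ and the number of points inside. By number
rigidity \cite{GGLL}, that number is almost surely a function of the outside
configuration. So the event agrees almost surely with a tail event of Airy$_1$,
and Airy$_4$ is tail trivial too.
\end{example}

\end{document}
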